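\documentclass{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{The exact frontier of intermittency in the noisy homopolar disk-dynamo}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A disk-dynamo with a fluctuating rotation rate is modelled by a nonlinear oscillator with multiplicative white noise, which has an absorbing, an intermittent and a turbulent state. The frontier between the last two was previously computed by decoupling amplitude and phase, and was found to rise with the noise intensity $\Delta$. We determine it without approximation. We first obtain the pointwise behaviour of the stationary density near the rest state. We then prove that the frontier is a single analytic curve $\alpha_2(\Delta)$, independent of the nonlinear coefficients and given by a one-dimensional minimum principle. It behaves as $\Delta$ for weak noise and as $(129-\Delta)/8$ for strong noise, and it changes sign exactly once. The second bifurcation is therefore reentrant. Finally, the density of the magnetic flux keeps a cusp-shaped peak at zero throughout the turbulent state.
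\end{abstract}

\maketitle

\section*{Introduction}

This paper asks over which range of parameters an instability with a fluctuating control parameter is intermittent. The question matters for dynamos, where a turbulent velocity multiplies the magnetic field. Leprovost, Dubrulle and Plunian \cite{LDP} addressed it for the homopolar dynamo, which they reduced to an oscillator with control parameter $\alpha$ and noise intensity $\Delta$. They found two thresholds. At the first, $\alpha_1(\Delta)$, the field appears in bursts. This threshold is the zero of the Lyapunov exponent, and it is reentrant \cite{MM03,MM04}. At the second, $\alpha_2(\Delta)$, the density of the amplitude stops diverging at zero. They computed it by assuming that the stationary density factorises, an approximation also used in \cite{MM03}. The resulting line depends on the nonlinear damping, and they concluded that it increases monotonically with $\Delta$.

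The closest rigorous result is due to Baxendale \cite{Bax94}. Above the first threshold, the stationary mass of a small ball of radius $s$ lies between two multiples of $s^\gamma$, where $-\gamma$ is the negative zero of the moment Lyapunov exponent. This idea has been applied to the Duffing--van der Pol oscillator \cite{ASS}, but such bounds do not determine the density at a point. Sharper asymptotics exist for random recursions \cite{Goldie} and for diffusions near repelling surfaces \cite{KL}. The moment exponent itself has been studied by perturbation theory \cite{ADN,KM} and in localisation theory \cite{ZP,FLRT,Monthus}, and the leading terms of our expansions can be anticipated from those works. However, no closed form is available at the negative order needed here. To our knowledge, it has not even been shown that the second threshold is crossed only once as $\alpha$ increases.

We prove that it is, we characterise it exactly, and we show that it is reentrant, contrary to the conclusion of \cite{LDP}. Section \ref{Model} presents the model. Section \ref{Density} gives the stationary density near the rest state. Section \ref{Scenario} treats the two thresholds and ends with the stability diagram.

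\section{Model}
\label{Model}

In the dynamo of Bullard \cite{Bullard}, with the azimuthal current of Moffatt \cite{Moffatt}, the flux $x$ through the disk obeys a second-order equation whose stiffness is set by the rotation rate. Adding a white noise to this rate, and slaving its nonlinear part to the field, gives \cite{LDP}
\begin{equation}
\label{osc}
\ddot x+(1+\beta\lambda x^2)\dot x-\alpha x+\lambda x^3=\xi(t)x,
\qquad \langle\xi(t)\xi(t')\rangle=\Delta\,\delta(t-t').
\end{equation}
We allow any real $\alpha$, any $\Delta,\lambda>0$ and any $\beta\ge0$. The It\^o and Stratonovich readings coincide. We write
\[
v=\dot x,\quad X=(x,v),\quad r=|X|,\quad E=\mathbb R^2\setminus\{0\},\quad D=\Delta/2,\quad A=\alpha+1/4 .
\]
The system is \emph{absorbing} if the Dirac mass at the origin is its only stationary law. Otherwise, let $P(r)$ be the stationary density of the amplitude on $E$. As in \cite{LDP}, the system is \emph{intermittent} if $P(r)\to\infty$ as $r\to0$, and \emph{turbulent} if $P(r)\to0$.

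For $0<s\le1$ the generator of $X/s$ is $\mathcal A_s=\mathcal A_0+s^2\mathcal N$, where
\[
\mathcal A_0=DY^2+v\partial_x+(\alpha x-v)\partial_v,\qquad Y=x\partial_v,\qquad
\mathcal N=-\lambda x^2(x+\beta v)\partial_v .
\]
Write $\mathcal A_s=DY^2+Z_s$, and let a star denote the adjoint for Lebesgue measure. The letters $C,c$ stand for positive constants that do not depend on $s$. We use four properties.

(a) \emph{Confinement.} The function $V=v^2/2+xv/2+x^2/4+\lambda(2+\beta)x^4/8$ satisfies
\[
\mathcal A_1V=-\tfrac12v^2-\beta\lambda x^2v^2+\alpha xv+(D+\tfrac\alpha2)x^2-\tfrac\lambda2x^4\le C-cV .
\]
Hence solutions are global and every stationary law $\mu$ has $\int r^2d\mu<\infty$ \cite{Khas}. By pathwise uniqueness, a solution starting in $E$ stays there. It\^o's formula gives $\int\mathcal A_1\varphi\,d\mu=0$ for every smooth $\varphi$ such that $\varphi$ and $Y\varphi$ are bounded and $|\mathcal A_1\varphi|\le C(1+r^2)$.

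(b) \emph{Regularity.} The fields $Y$ and $[Y,Z_s]=x\partial_x+(\cdots)\partial_v$ span the plane when $x\neq0$. At $x=0$, so do $Z_s=v\partial_x-v\partial_v$ and $[Y,Z_s]=-v\partial_v$. This holds uniformly for $0\le s\le1$ on compact subsets of $E$. By H\"ormander's estimates \cite{Hor67}, solutions of $\mathcal A_s^*h=0$ in $E$ are smooth. Moreover, a family of them that is locally bounded in $L^1$ is locally bounded in every $C^k$, uniformly in $s$.

(c) \emph{Positivity.} In each half-plane $x\neq0$ the field $Y$ changes $v$ at will, and the drift crosses the axis $x=0$. Any two points of $E$ are therefore joined by trajectories of $\pm Y$ and $Z_s$, and also by trajectories of $\pm Y$ and $-Z_s$. By the support theorem and the strong maximum principle \cite{SV}, the process reaches every open set with positive probability, and a non-negative solution of $\mathcal A_s^*h=0$ that vanishes at one point vanishes everywhere.

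(d) \emph{Comparison of masses.} Let $K\subset E$ be compact and let $O\subset E$ be open and non-empty. Every finite invariant measure $m$ of $\mathcal A_s$ satisfies $m(K)\le C\,m(O)$. Indeed, the probability of being in $O$ at an independent exponential time is positive by (c). It is lower semicontinuous in the starting point and in $s$, so it is bounded below on $K\times[0,1]$. Integrating it against $m$ gives the claim.

\section{The oscillator near its rest state}
\label{Density}

\subsection{Angular profile}

For the linear equation ($\lambda=0$), the direction of $X$ is a diffusion on the projective line. It degenerates only at $x=0$, which it crosses with non-zero speed, so it is hypoelliptic and can reach every direction. Under these conditions the following is known \cite{AOP}. The moment Lyapunov exponent
\[
\Lambda(q)=\lim_{t\to\infty}t^{-1}\log\langle r(t)^q\rangle
\]
is convex and analytic, $\Lambda(0)=0$, and $\Lambda'(0)$ is the Lyapunov exponent. Furthermore, $\Lambda(q)$ is a simple isolated eigenvalue of $\mathcal A_0$ acting on even functions that are homogeneous of degree $q$. The eigenfunction $F_q$ is smooth and positive on $E$ and is analytic in $q$. We take $F_0=1$.

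In the area-preserving coordinates $(x,u)$, with $u=v+x/2$,
\[
\mathcal A_0=\mathcal B-\tfrac12(x\partial_x+u\partial_u),\qquad
\mathcal B=Dx^2\partial_u^2+u\partial_x+Ax\partial_u .
\]
Thus $\mathcal BF_q=L(q)F_q$ with $L(q)=\Lambda(q)+q/2$. Rescaling $u$ gives
\begin{equation}
\label{scale}
L(q;\sigma^2A,\sigma^3D)=\sigma L(q;A,D),\qquad\sigma>0 .
\end{equation}
A shift of $A$ adds a constant drift to the noise, so by Girsanov's formula the semigroup is an entire function of $A$. The simple eigenvalue $L$ is therefore analytic in $A$, and by (\ref{scale}) in $(A,D)$.

The reflection $\Theta(x,u)=(x,-u)$ turns $\mathcal B$ into $\mathcal B^*$. Put $G=F_{-2-q}\circ\Theta$. Then $G\,\mathcal BF_q-F_q\,\mathcal B^*G$ is the divergence of a field that is homogeneous of degree $-1$, so its integral over an annulus vanishes. Since $F_qG>0$, we recover the known symmetry \cite{Vanneste}
\begin{equation}
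\label{sym}
L(q)=L(-2-q).
\end{equation}
In particular $\Lambda(-2)=1$. If $\Lambda'(0)>0$, there is thus a unique $\gamma>0$ with $\Lambda(-\gamma)=0$, and
\begin{equation}
\label{range}
0<\gamma<2 .
\end{equation}
Define $H_0=F_{\gamma-2}\circ\Theta$, which is positive and homogeneous of degree $\gamma-2$. By (\ref{sym}),
\[
\mathcal A_0^*H_0=[L(-\gamma)+\gamma/2]H_0=0 .
\]

We shall need the following fact: \emph{every solution of $\mathcal A_0^*h=0$ in $E$ with $|h|\le CH_0$ is a multiple of $H_0$.} The argument is that of Choquet and Deny \cite{CD}. The ratio $k=h/H_0$ is a bounded solution of
\[
DY^2k+2D(Y\log H_0)Yk-Z_0k=0 .
\]
This equation is invariant under dilations and satisfies the strong maximum principle by (c). Fix $\sigma>0$, let $m=\sup_X[k(\sigma X)-k(X)]$, and let $X_n$ be a maximising sequence. By (b), a subsequence of $k(|X_n|\,\cdot)$ converges to a bounded solution $k_\infty$. The solution $k_\infty(\sigma X)-k_\infty(X)$ attains its supremum $m$ on the unit circle, so it equals $m$ everywhere. Iterating the dilation, boundedness forces $m=0$. The same holds for $-k$. Hence $k$ is invariant under dilations, attains its maximum, and is constant.

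\subsection{Radial density}
\label{Radial}

Assume $\Lambda'(0)>0$. For $0<q<\gamma$ we have $\Lambda(-q)<0$ and $|\mathcal NF_{-q}|\le Cr^{2-q}$. Hence
\[
\mathcal A_1(F_{-q}+V)\le C-c\,(F_{-q}+V),
\]
and there is a stationary law $\mu$ on $E$ \cite{Khas}. By (b) and (c), any such law has a smooth positive density. Distinct ergodic laws are mutually singular, so $\mu$ is unique. Call its density $H$.

To magnify the neighbourhood of the origin, set $\mu_s(B)=s^{-\gamma}\mu(sB)$. This measure is invariant for $\mathcal A_s$ and has density $H_s(X)=s^{2-\gamma}H(sX)$. We show in three steps that $H_s$ converges as $s\to0$.

\emph{Upper bound.} Let $F=F_{-\gamma}$, so that $\mathcal A_0F=0$, and let $a=\max_{r=1}F$. Choose a smooth concave $\psi$ with $\psi'=1$ on $[0,a]$ and $\psi'=0$ on $[2a,\infty)$. Applying (a) to $\varphi=s^{-\gamma}\psi(s^\gamma F)$ gives
\begin{equation}
\label{flux}
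\int W\,d\mu_s=\int\psi'(s^\gamma F)\,\mathcal NF\,d\mu,\qquad W=D\,|\psi''(F)|\,(YF)^2 .
\end{equation}
The weight $W$ is continuous, non-negative and compactly supported in $E$. It is not identically zero, because $F\to0$ as $v\to\infty$, so that $YF\neq0$ on an open cone. Since $|\mathcal NF|\le Cr^{2-\gamma}$ and $\gamma<2$, the right side of (\ref{flux}) is bounded and tends to
\[
\Phi=\int\mathcal NF\,d\mu\ge0 .
\]
By (d) and (b), the $H_s$ are locally bounded in every $C^k$. In particular,
\begin{equation}
\label{upper}
H\le Cr^{\gamma-2},\qquad|\nabla H|\le Cr^{\gamma-3}\qquad(r\le3).
\end{equation}

\emph{Positivity of $\Phi$.} Let $n(s)=\mu_s(1/2<r\le1)$, which is bounded. The function $1-\psi'(s^\gamma F)$ vanishes for $r\geq s$. If $\Phi$ were zero, (d) and (\ref{flux}) would give
\[
n(s)\le C\int_{r\le s}r^{2-\gamma}d\mu\le Cs^2\sum_{j\ge0}4^{-j}n(2^{-j}s).
\]
Then $\sup_{s'\le s}n(s')\le Cs^2\sup_{s'\le s}n(s')$, so $n$ would vanish for small $s$. This contradicts $H>0$.

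\emph{Identification of the limit.} Any limit point $h$ of $H_s$ solves $\mathcal A_0^*h=0$, and $0\le h\le CH_0$ by (\ref{upper}). Therefore $h=C_0H_0$. Equation (\ref{flux}) gives $C_0=\Phi/\int WH_0\,dX>0$, the same value for all limit points.

We have proved the following result. \emph{If $\Lambda'(0)>0$, there is exactly one stationary law on $E$, and as $s\to0$}
\begin{equation}
\label{limit}
s^{2-\gamma}H(sX)\longrightarrow C_0H_0(X)
\end{equation}
\emph{locally uniformly on $E$, together with all derivatives. In particular $P(r)/r^{\gamma-1}$ has a finite positive limit as $r\to0$.}

Amplitude and phase thus decouple near the origin, but the angular factor is the profile of $H_0$, which depends on $\gamma$. The approximation of \cite{LDP} uses the overall angular distribution instead. For $\Delta=\alpha=2$, the coefficients reported there give $\gamma\approx6$, together with a poor fit of $P$. That value is excluded by (\ref{range}).

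\subsection{Density of the magnetic flux}

We now deduce the behaviour of the density $\Pi(x)=\int H\,dv$ of $x$. Let $\chi(v)$ be a smooth cut-off, equal to $1$ for $|v|\le1$ and to $0$ for $|v|\ge2$. Split $\Pi$ into $\Pi_0=\int\chi H\,dv$ and $\Pi_1=\int(1-\chi)H\,dv$.

Apply (a) to $\varphi(x)\omega(v)$, with $\omega=(1-\chi)/v$ and $\varphi$ of compact support. This gives $\Pi_1'=\int(\mathcal A_1\omega)H\,dv$ in the sense of distributions. For bounded $x$, the function $\mathcal A_1\omega$ is bounded and vanishes for $|v|\le1$. Hence $|\Pi_1'|\le C(1+\Pi_1)$ locally, and $\Pi_1$ has a locally Lipschitz version.

In $\Pi_0$, put $v=xz$ and use (\ref{upper}) and (\ref{limit}). For $\gamma<1$, dominated convergence gives $\Pi_0\sim C_0|x|^{\gamma-1}\int H_0(1,z)\,dz$. For $\gamma=1$ we get $\Pi_0\sim2C_0H_0(0,1)\log(1/|x|)$. For $\gamma>1$ we get
\[
\Pi_0(x)-\Pi_0(0)=[C_0I+o(1)]\,|x|^{\gamma-1},\qquad I=\int[H_0(1,z)-H_0(0,z)]\,dz ,
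\]
the integrand being dominated by $C\min(|z|^{\gamma-2},|z|^{\gamma-3})$. Here the arguments of $H_0$ are $(x,v)$.

To find the sign of $I$, consider the Fourier transform
\[
\check H_0(x',v')=\int H_0(x,v)\,e^{i(xv'-vx')}dx\,dv .
\]
It is even, smooth on $E$ and homogeneous of degree $-\gamma$ \cite{HorBook}. The equation $\mathcal B^*H_0=L(-\gamma)H_0$ holds in the whole plane, because no distribution supported at the origin is homogeneous of degree $\gamma-2>-2$. The transform commutes with area-preserving linear maps, hence with $\mathcal B^*$. By simplicity of the eigenvalue, $\check H_0$ is a multiple of $F_{-\gamma}\circ\Theta$. Pairing with a Gaussian shows that the multiple is positive.

Now test $H_0$ against $\varphi(x)e^{-\eta v^2}$, where the Fourier transform of $\varphi$ is smooth with compact support away from zero. Since $\int\varphi=0$, we may subtract $H_0(0,v)$ and let $\eta\to0$. Parseval's identity then shows that $I|x|^{\gamma-1}$ has Fourier transform $\check H_0(0,k)$ for $k\neq0$. Therefore
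\[
I=\frac{\check H_0(0,1)}{2\Gamma(\gamma)\cos(\pi\gamma/2)}<0\qquad(1<\gamma<2).
\]
In conclusion, \emph{the density of $x$ diverges at zero if $\gamma\le1$. If $\gamma>1$, there is $c>0$ such that}
\begin{equation}
\label{cusp}
\Pi(x)=\Pi(0)-c\,|x|^{\gamma-1}+o(|x|^{\gamma-1}).
\end{equation}
The value $\gamma=1$ thus marks the end of the divergence for both $r$ and $x$, but $\Pi$ always keeps a peak at zero.

\section{Bifurcation scenario}
\label{Scenario}

\subsection{$\Lambda'(0)>0$: onset of the intermittent state}

The first bifurcation is known \cite{Bax94,MM04}. For completeness we check that $\Lambda'(0)\le0$ implies absorption.

Let $\ell=\partial_qF_q|_{q=0}$. This is $\log r$ plus a smooth function of the angle, and $\mathcal A_0\ell=\Lambda'(0)$. Choose a smooth concave $\psi$ with $\psi'=1$ near $-\infty$ and $\psi'=0$ beyond $\min_{r=1}\ell$. Suppose that $\mu$ is a stationary law on $E$. Apply (a) to $\psi(\ell-\log s)-\psi(\ell-\log s')$ and let $s'\to0$. The second term contributes $O(\mu(r\le s'))$, so
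\[
\int D\,|\psi''(\ell-\log s)|\,(Y\ell)^2d\mu=\int\psi'(\ell-\log s)\,[\Lambda'(0)+\mathcal N\ell]\,d\mu\le Cs^2\mu(r\le s).
\]
By (d), applied to the rescaled measure, $\mu(s/2<r\le s)\le Cs^2\mu(r\le s)$. Summing over dyadic scales gives $\mu(r\le s)=0$ for small $s$, which contradicts (c).

The Lyapunov exponent is given by \cite{MM04}
\[
2\Lambda'(0)+1=\frac{\int_0^\infty t^{1/2}e^{(At-t^3/12)/D}dt}{\int_0^\infty t^{-1/2}e^{(At-t^3/12)/D}dt}.
\]
The derivative of this ratio in $A$ is a variance divided by $D$, and the ratio runs from $0$ to $\infty$. So $\Lambda'(0)>0$ exactly when $\alpha>\alpha_1(\Delta)$, for an analytic function $\alpha_1$. One has $\alpha_1\sim\Delta/2$ for weak noise and $\alpha_1\sim-\Delta/4$ for strong noise \cite{MM03,MM04}.

\subsection{$\Lambda(-1)<0$: onset of the turbulent state}

Put $\epsilon(A,D)=-L(-1)$, so that $\Lambda(-1)=1/2-\epsilon$. By convexity and analyticity, $\Lambda(-1)\le0$ implies $\Lambda'(0)>0$. By (\ref{limit}), the system is turbulent exactly when $\epsilon>1/2$, and $\gamma=1$ exactly when $\epsilon=1/2$. We first express $\epsilon$ as a minimum and then prove that it increases with $A$.

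\emph{A minimum principle.} Write $F_{-1}=|x|^{-1}f(z)$ with $z=u/x$. Put $g(z)=f(-z)$ and $w=z^2-A$. Then
\[
Df''-wf'-zf=-\epsilon f,\qquad Dg''+wg'+zg=-\epsilon g .
\]
At infinity, $|z|f(z)$ is a smooth positive function of $1/z$. Define the even functions
\[
M=\sqrt{fg},\qquad\delta=D\,(g'/g-f'/f),\qquad p=w+\delta ,
\]
and normalise $f$ so that $\int M^2dz=1$. They are analytic, and
\[
\delta=O(z^{-2}),\qquad M'=O(z^{-2}),\qquad\int\delta\,dz=D\,[\log(g/f)]_{-\infty}^{\infty}=0 .
\]
The two equations show that $pM^2=D(fg'-f'g)+wfg$ is a constant $J$. It equals $\lim z^2fg>0$, so $p>0$. They also give, since $M''/M=(f''/f+g''/g)/2-\delta^2/(4D^2)$,
\begin{equation}
\label{M}
4D^2M''=(w^2-p^2-4D\epsilon)M,\qquad p=J/M^2 .
\end{equation}

For positive $N\in H^1(\mathbb R)$ with $\int N^2=1$, and for $j\ge0$, let
\[
\mathcal F[N,j]=\int\Bigl[DN'^2+\frac1{4D}\Bigl(wN-\frac jN\Bigr)^2\Bigr]dz .
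\]
This is the density--current functional of large deviation theory (see \cite{Monthus}), but we derive what we need directly. Let $d(z)$ be smooth, with $d=O(z^{-2})$ and $\int d=0$. Expanding $(wN-j/N+dN)^2\ge0$ gives
\begin{equation}
\label{dual}
\mathcal F[N,j]\ge\int(DN'^2+U_dN^2)\,dz,\qquad U_d=\frac{w^2-(w+d)^2}{4D},
\end{equation}
with equality when $j/N^2=w+d$.

Take $d=\delta$. By (\ref{M}), $M$ is a positive eigenfunction of $-D\partial_z^2+U_\delta$ with eigenvalue $\epsilon$, and $U_\delta$ is bounded. The right side of (\ref{dual}) is then $\epsilon+D\int M^2[(N/M)']^2dz\ge\epsilon$, and equality holds throughout for $(N,j)=(M,J)$. Using (\ref{dual}) once more, with $(M,J)$ and a general $d$, we obtain
\begin{equation}
\label{min}
\epsilon=\min_{N,j}\mathcal F[N,j]=\max_d\,\inf\operatorname{spec}(-D\partial_z^2+U_d).
\end{equation}
In particular $\epsilon>0$. Keeping $(M,J)$ fixed while $A$ varies gives an upper bound that touches the analytic function $\epsilon$. Hence
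\begin{equation}
\label{HF}
\partial_A\epsilon=\frac1D\int_0^\infty\delta M^2dz .
\end{equation}
Since $\delta$ has zero integral, the sign of (\ref{HF}) requires an argument.

\emph{The function $\delta$ changes sign once on $[0,\infty)$.} Where $w\le0$ we have $\delta=p-w>0$. On the half-line $\{z\ge0:\ w>0\}$ put $y=\sqrt{w/p}$. Then $\delta>0$ means $y<1$, and $y\to1$ at infinity. Substituting $M=\sqrt J\,y\,w^{-1/2}$ in (\ref{M}), we find at every critical point of $y$
\begin{equation}
\label{y}
4D^2w^2\,\frac{y''}y=w^4(1-y^{-4})-4DR,\qquad R=\epsilon w^2+D(2z^2+A).
\end{equation}
A local maximum with $y>1$ therefore requires $R>0$, and a local minimum with $y<1$ requires $R<0$.

Suppose that $y(z_1)>1>y(z_2)$ with $z_1<z_2$. Then $y$ has a local maximum above $1$ before $z_2$, because it tends to $0$ at the left end of the half-line if $A\ge0$, and it is even if $A<0$. This maximum is followed by a local minimum below $1$, because $y\to1$. That is impossible, since $R$ is strictly increasing on the half-line. Also $\delta\not\equiv0$, for otherwise (\ref{y}) would give $R\equiv0$. As $\int_0^\infty\delta=0$, there is $z_*>0$ such that
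\begin{equation}
\label{sign}
(z_*-z)\,\delta(z)\ge0\qquad\text{for all }z\ge0 .
\end{equation}

\emph{First case: $p$ is non-decreasing on $[0,\infty)$.} Then $M$ is non-increasing, and (\ref{sign}) gives
\[
\int_0^\infty\delta M^2dz=\int_0^\infty\delta\,[M^2-M(z_*)^2]\,dz>0 .
\]
The inequality is strict because both factors are analytic and not identically zero.

\emph{Second case: $p$ is not non-decreasing.} Since $p$ is even and tends to infinity, it has a local maximum at some $z_1\ge0$ and a lower local minimum at some $z_2>z_1$. Then $M''(z_1)\ge0\ge M''(z_2)$, and (\ref{M}) gives
\[
w(z_1)^2\ge p(z_1)^2+4D\epsilon>p(z_2)^2+4D\epsilon\ge w(z_2)^2 .
\]
As $w$ is increasing, this forces $-A\le w(z_1)<0$. Hence $A>0$ and $A^2>4D\epsilon$. It follows that $\delta(0)=p(0)+A>\sqrt{4D\epsilon}$.

We now integrate on the half-line, a device also used for the linear quartic oscillator \cite{Helffer}. Equation (\ref{M}) and the relation $\delta M=J/M-wM$ imply
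\[
\frac{d}{dz}\Bigl[4D^2M'^2+(4D\epsilon-\delta^2)M^2\Bigr]=4z\,\delta M^2 .
\]
The bracket vanishes at infinity, and $M'(0)=0$. With (\ref{sign}), we get
\[
z_*\int_0^\infty\delta M^2dz\ge\int_0^\infty z\,\delta M^2dz=\tfrac14\bigl[\delta(0)^2-4D\epsilon\bigr]M(0)^2>0 .
\]

In both cases (\ref{HF}) is positive:
\begin{equation}
\label{mono}
\partial_A\epsilon>0\qquad\text{for all }A\in\mathbb R,\ D>0 .
\end{equation}

\subsection{Weak and strong noise}

By (\ref{scale}), the two limits reduce to $A=\pm1$ with $D\to0$.

For $A=1$, taking $j=0$ in (\ref{min}) bounds $\epsilon$ above by the ground state energy in the double well $w^2/(4D)$. For a lower bound take $d=-w\chi$. Here $\chi$ is smooth and even, $0<\chi\le1$, $\chi=1$ for $|z|\le3/2$, $\chi$ is proportional to $w^{-2}$ for large $|z|$, and $\int w\chi=0$. Such a function exists because $\int_0^{3/2}w<0<\int_0^2w$. The potential $U_d=w^2\chi(2-\chi)/(4D)$ coincides with the double well near $z=\pm1$. It is positive elsewhere and has a positive limit at infinity.

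For such potentials, the lowest eigenvalue is asymptotic to the Rayleigh--Schr\"odinger series at the non-degenerate minima \cite{Simon}. The two bounds thus have the same expansion. With $z=1+\sqrt D\,t$ the operator becomes $-\partial_t^2+t^2+\sqrt D\,t^3+Dt^4/4$, whose series is $1+(3/16-11/16)D+O(D^2)$. Therefore
\begin{equation}
\label{weak}
\epsilon=\sqrt A-\frac D{2A}+O(D^2A^{-5/2}),\qquad A>0,\quad D/A^{3/2}\to0 .
\end{equation}

For $A=-1$, take $d$ with $w+d>0$, and put $N=(w+d)^{-1/2}$ and $Q=-DN''/N+U_d$. Then $\inf Q\le\epsilon\le\sup Q$. The lower bound holds because $N>0$ implies $-D\partial_z^2+U_d\ge\inf Q$. The upper bound is the equality case of (\ref{dual}), after normalising $N$.

Let $\nu=1/(1+z^2)$, and let a bar denote the average with weight $\nu/\pi$, so that $\overline{\nu^n}=4^{-n}\binom{2n}n$. Choose
\[
d=-2D^2\nu S+D^4\nu T,\qquad S=\tfrac18+2\nu-3\nu^2 ,
\]
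where $T$ is a polynomial in $\nu$. Since $\overline S=0$, the condition $\int d=0$ reads $\overline T=0$. Using $(\sqrt\nu)''/\sqrt\nu=2\nu-3\nu^2$, we obtain, uniformly in $z$,
\[
Q=\frac D8-D^3\Bigl[\frac{(\nu(\nu^2S)')'}{\nu}+\nu^2S^2+\frac T2\Bigr]+O(D^5).
\]
The first term in the bracket is a polynomial in $\nu$ with zero average. We can therefore choose $T$, with $\overline T=0$, so that the bracket is the constant
\[
\overline{\nu^2S^2}=\frac{6+160+910-3024+2079}{1024}=\frac{131}{1024}.
\]
This gives
\begin{equation}
\label{strong}
\epsilon=\frac D{8|A|}\Bigl[1-\frac{131}{128}\frac{D^2}{|A|^3}+O\Bigl(\frac{D^4}{A^6}\Bigr)\Bigr],\qquad A<0,\quad D/|A|^{3/2}\to0 .
\end{equation}

\subsection{Stability diagram}

By (\ref{mono}), (\ref{weak}) and (\ref{strong}), $\epsilon$ increases from $0$ to $\infty$ as $A$ runs over the real line. The equation $\epsilon=1/2$ thus has a unique solution $\alpha_2(\Delta)$, which is analytic by the implicit function theorem. It exceeds $\alpha_1$, because $\Lambda(-1)=0$ implies $\Lambda'(0)>0$.

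By monotonicity we may invert the two expansions. This gives $A=1/4+2D+O(D^2)$ for small $D$, and $A=-D/4+131/8+O(1/D)$ for large $D$.

It remains to count the changes of sign of $\alpha_2$. We first show that $\alpha_2>0$ for $D\le1$, that is, $\epsilon(1/4,D)<1/2$. Two trial functions suffice.
\begin{itemize}
\item For $D\le1/12$, let $N^2$ be the Gaussian density with variance $D$ and mean $\sqrt{1/4-3D}$, and let $j=0$. Then $\mathcal F=1/2-3D/2$.
\item For $1/12\le D\le1$, let $N^2=\kappa/[\pi(z^2+\kappa^2)]$ and $j=\kappa/\pi$, with $\kappa^2=3D/4$. Then
\[
\mathcal F=\frac D{8\kappa^2}+\frac{(A+\kappa^2)^2}{4D}=\frac16+\frac{(1+3D)^2}{64D}.
\]
This is convex in $D$ and is below $1/2$ at both ends of the interval.
\end{itemize}

Next, (\ref{scale}) gives $3D\,\partial_D\epsilon=\epsilon-2A\,\partial_A\epsilon$. Since $\int\delta^2M^2\le4D\epsilon$ by (\ref{min}), the Cauchy--Schwarz inequality in (\ref{HF}) gives $\partial_A\epsilon\le\sqrt{\epsilon/D}$. At a point of the frontier where $\alpha_2\le0$, we have $A\le1/4$, $D>1$ and $\epsilon=1/2$. There
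\[
3D\,\partial_D\epsilon\ge\frac12-\frac1{2\sqrt2}>0 ,
\]
and hence $d\alpha_2/d\Delta<0$. So $\alpha_2$ vanishes only once and decreases from then on. We have established the following diagram.

\medskip
\noindent\textbf{Theorem.} \emph{There are analytic functions $\alpha_1(\Delta)<\alpha_2(\Delta)$, independent of $\lambda>0$ and $\beta\ge0$, such that the oscillator (\ref{osc}) is absorbing for $\alpha\le\alpha_1$, intermittent for $\alpha_1<\alpha<\alpha_2$, and turbulent for $\alpha>\alpha_2$. At $\alpha=\alpha_2$, $P(r)$ has a finite positive limit as $r\to0$. The threshold $\alpha_2$ is the unique value of $\alpha$ for which}
\[
\min_{\substack{N>0,\ \int N^2=1\\ j\ge0}}\ \int_{-\infty}^{\infty}\Bigl[\frac\Delta2N'^2+\frac1{2\Delta}\Bigl((z^2-\alpha-\tfrac14)N-\frac jN\Bigr)^2\Bigr]dz=\frac12 .
\]
\emph{It satisfies}
\[
\alpha_2=\Delta+O(\Delta^2)\quad(\Delta\to0),\qquad
\alpha_2=\frac{129-\Delta}8+O(\Delta^{-1})\quad(\Delta\to\infty).
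\]
\emph{It has exactly one zero $\Delta_*$ in $(0,\infty)$, and $\Delta_*>2$. It is positive on $(0,\Delta_*)$ and strictly decreasing on $[\Delta_*,\infty)$.}
\medskip

Strong enough noise therefore produces the turbulent state at every fixed $\alpha$. For $\alpha\le0$ this state appears at a single critical intensity and then persists. For $0<\alpha<\max\alpha_2$ it is present at weak noise, disappears at intermediate intensities, and returns at strong noise.

\section{Summary and conclusions}

We have determined the three regions of the noisy disk-dynamo oscillator without assuming that amplitude and phase decouple. Near the rest state the stationary density is asymptotic to a homogeneous function, which sharpens the small-ball bounds of \cite{Bax94} for this system. The frontier of the turbulent state is a single analytic curve, and the two forms of (\ref{min}) bound it from both sides. It does not depend on the nonlinear damping, and it is not monotonic in the noise intensity. Both points correct the diagram of \cite{LDP}. Even beyond this frontier, the density of the flux has a cusp-shaped maximum at zero, by (\ref{cusp}).

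We have not proved that $\alpha_2$ has only one local maximum on $(0,\Delta_*)$. The proofs also rely on the noise being white and on the reduction to the oscillator (\ref{osc}). Correlated noise and the dynamical back-reaction of the three-variable dynamo remain to be treated.

\end{document}
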